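# A short proof of short-time existence and uniqueness for flows of G₂-structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dwivedi, Gianniotis and Karigiannis proved short-time existence and uniqueness for a four-parameter family of flows of G₂-structures. We give a short, self-contained proof. It evaluates the symbol of the curvature only on transverse variations of the metric, and the symbol of the torsion only on variations that fix the metric. A one-line compactness lemma handles all other terms. The same proof covers their full six-parameter family, in exactly the range where a DeTurck gauge can make the flow strongly parabolic.

## 1. Introduction

Let $M$ be a closed 7-manifold. A G₂-structure $\varphi$ on $M$ has a metric $g$, a Levi-Civita connection $\nabla$, a 4-form $\psi=\star\varphi$, and a torsion tensor $T$ defined by
$$\nabla_p\varphi_{ijk}=T_{pq}\psi_{qijk}.\tag{1}$$
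We work in orthonormal frames and sum over repeated indices. Our curvature conventions are $R_{ijkl}=g(R(e_i,e_j)e_k,e_l)$ and $\mathrm{Rc}_{jk}=R_{ijki}$, and $R$ is the scalar curvature. For a 2-tensor $\alpha$, put
$$(\alpha\diamond\varphi)_{ijk}=\alpha_{ip}\varphi_{pjk}+\alpha_{jp}\varphi_{ipk}+\alpha_{kp}\varphi_{ijp},\qquad(\mathsf V\alpha)_k=\alpha_{ij}\varphi_{ijk}.$$
Also put
$$F_{pq}=R_{ijkl}\varphi_{ijp}\varphi_{klq},\qquad(\operatorname{div}T)_k=\nabla_iT_{ik},\qquad(\operatorname{div}T^t)_k=\nabla_iT_{ki}.$$

For real constants $\kappa,\nu,\lambda,a,b_1,b_2$, consider the flow
$$\partial_t\varphi=P(\varphi):=\big(-\kappa\,\mathrm{Rc}+\nu Rg+\lambda F+a\,\mathcal L_{\mathsf VT}\,g\big)\diamond\varphi+\big(b_1\operatorname{div}T+b_2\operatorname{div}T^t\big)\lrcorner\,\psi.\tag{2}$$

### What was known

Dwivedi, Gianniotis and Karigiannis [DGK] showed that, up to lower-order terms, (2) is the general second-order quasilinear geometric flow of G₂-structures. Their main theorem is the following.

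**Theorem A** ([DGK, §6.6]). *Let $\kappa=1$ and $\nu=0$, and suppose that*
$$0\le b_1-a-1<4,\qquad b_1+b_2\ge1,\qquad|\lambda|<\tfrac14\Big(1-\tfrac14(b_1-a-1)\Big).$$
*Then (2) has a unique smooth short-time solution for every initial G₂-structure.*

This generalised the work of Weiss and Witt [WW] on the Dirichlet energy flow, and it is surveyed in [K2]. Fadel, Fowdar, Loubeau, Moreno and Sá Earp [FFLMS] have since used DeTurck arguments to treat the Ricci-harmonic flow and several gradient flows of $H$-structures. For G₂ these correspond to particular choices of the coefficients. I know of no proof of the whole of Theorem A other than the one in [DGK].

### What is new

We give a simpler proof, which also yields a stronger statement.

**Theorem 1.** *Suppose that*
$$\kappa>4|\lambda|,\qquad\kappa+4\lambda>12\nu,\qquad b_1>a,\qquad b_1+b_2>0.\tag{3}$$
*For every smooth G₂-structure $\varphi_0$ on $M$ there are $\varepsilon>0$ and a smooth solution of (2) on $M\times[0,\varepsilon)$ with initial value $\varphi_0$. Any two smooth solutions with this initial value agree as long as both are defined.*

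The hypotheses of Theorem A give $|\lambda|<\frac14$, $b_1-a\ge1$ and $b_1+b_2\ge1$. They therefore imply (3), so Theorem 1 contains Theorem A. Section 4, which is not needed for the proof, shows that no DeTurck gauge works outside the range (3).

The proof in [DGK] computes the whole symbol of the gauge-fixed operator and then estimates it. We instead leave two constants free: the strength $K$ of the gauge, and a weight $N$ in the fibre metric. Taking $K$ large reduces the metric part of the problem to transverse variations. Taking $N$ large makes the dependence of the torsion on the metric irrelevant. This removes the following parts of the earlier proof:

- the general evolution equation for the torsion;
- the G₂-Bianchi identity, and the formulas for $F$ and $\operatorname{curl}\mathsf VT$ derived from it;
- the Ricci–DeTurck cancellation;
- the computation and estimation of the mixed term in the symbol;
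- the harmonic map heat flow and the two-stage change of gauge in the uniqueness proof, which are replaced by a single gauge equation.

No result of [DGK] is used. The only input from PDE theory is the standard theorem on strongly parabolic systems, on which [DGK] also relies.

**Credit for ideas.** Gauge fixing is due to DeTurck [D]. Proving uniqueness by a parabolic equation for the gauge goes back to Hamilton [Ha], and is done for G₂-flows in [WW] and [G]. The term $-2a\,\mathsf VT$ in the gauge comes from [DGK], as does the description of the symbol of $F$ by a complex structure. Lemma 2 is a form of Finsler's lemma [F].

## 2. Standard facts

### Linear algebra

At each point, the G₂-forms make up an open $\mathrm{GL}(7,\mathbb R)$-orbit in $\Lambda^3$. On this orbit $g$ and $\psi$ are smooth equivariant functions of $\varphi$, and
$$\begin{aligned}\varphi_{ijk}\varphi_{pqk}&=\delta_{ip}\delta_{jq}-\delta_{iq}\delta_{jp}-\psi_{ijpq},\\ \varphi_{ijk}\psi_{pqrk}&=\big(\delta_{ip}\varphi_{jqr}+\delta_{iq}\varphi_{pjr}+\delta_{ir}\varphi_{pqj}\big)-(i\leftrightarrow j).\end{aligned}\tag{4}$$
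See [B] and [K1]; the signs are those of [K1] and [DGK]. Together with the definition (1), this is all the G₂-geometry we need.

Contracting the second identity with a skew tensor $\alpha_{ij}$ gives $-(\mathsf V\alpha)\lrcorner\,\psi=2\,\alpha\diamond\varphi$. Hence, for every 2-tensor $\alpha$,
$$\alpha\diamond\varphi=\alpha_{\rm sym}\diamond\varphi-\tfrac12(\mathsf V\alpha)\lrcorner\,\psi.\tag{5}$$

The operation $\diamond$ is the infinitesimal $\mathrm{GL}(7,\mathbb R)$-action. Since the orbit is open, every 3-form is of the form $\alpha\diamond\varphi$. By (5) and the count $35=28+7$, every 3-form is uniquely $h\diamond\varphi+X\lrcorner\,\psi$ with $h$ symmetric. We write this form as $(h,X)$.

By equivariance, the variation $\dot\varphi=\alpha\diamond\varphi$ gives $\dot g=2\alpha_{\rm sym}$. Thus
$$\dot\varphi=(h,X)\quad\Longrightarrow\quad\dot g=2h.\tag{6}$$
For a vector field $Y$, put $(\operatorname{curl}Y)_k=(\nabla_iY_j)\varphi_{ijk}$. Applying (1) and (5) to $\mathcal L_Y\varphi=\nabla_Y\varphi+(\nabla Y)\diamond\varphi$ gives
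$$\mathcal L_Y\varphi=\big(\tfrac12\mathcal L_Yg,\ -\tfrac12\operatorname{curl}Y+T(Y,\cdot)\big).\tag{7}$$

For a unit vector $\xi$, let $\Pi$ be the orthogonal projection onto $\xi^\perp$, and put $(Jv)_k=\xi_iv_j\varphi_{ijk}$. Then $J$ is skew and $J\xi=0$. The first identity in (4) says $J^tJ=\Pi$, so
$$J^2=-\Pi.\tag{8}$$

### Symbols

The symbol $\sigma E$ of a differential operator $E$ of order $m$, at a given section, is obtained by linearising there, keeping the terms of order $m$, and replacing $\nabla_i$ by $\xi_i$. We always take $|\xi|=1$.

If $\dot g=2h$, then $\dot\Gamma_{jk}^{\,l}=\nabla_jh_{kl}+\nabla_kh_{jl}-\nabla_lh_{jk}$. This gives the usual formula
$$\sigma R_{ijkl}=\xi_i\xi_kh_{jl}+\xi_j\xi_lh_{ik}-\xi_i\xi_lh_{jk}-\xi_j\xi_kh_{il}.\tag{9}$$

**Parabolic theorem.** *Let $E_t$, $0\le t\le\tau$, be a smooth family of second-order quasilinear operators from sections of a vector bundle over $M$ to sections of the same bundle. Suppose they are defined on a $C^1$-neighbourhood of a smooth section $u_0$. Suppose also that, for some fibre metric, the symbol of $E_0$ at $u_0$ satisfies*
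$$\langle\sigma E_0(v),v\rangle>0\qquad\text{for all unit }\xi\text{ and all }v\ne0.$$
*Then $\partial_tu=E_t(u)$, $u(0)=u_0$, has a smooth solution for a short time, and any two smooth solutions agree for a short time.*

We call such a system *strongly parabolic at $u_0$*. The theorem is classical; see [T, Ch. 15, §8], or [Hu, Theorems 1.1 and 2.5] for a complete proof on vector bundles.

### A compactness lemma

**Lemma 2.** *Let $p,q$ be continuous real functions on a compact space. Suppose that $p\ge0$, and that $q>0$ wherever $p=0$. Then $Kp+q>0$ everywhere for all sufficiently large $K$.*

*Proof.* The open sets $\{Kp+q>0\}$ increase with $K$ and cover the space. ∎

## 3. Proof of Theorem 1

Let $g_0$ be the metric of $\varphi_0$. For a G₂-structure $\varphi$ with metric $g$, let $Z(\varphi)$ be the vector field that is $g_0$-dual to $\operatorname{div}_{g_0}g$. For a constant $K>0$, to be chosen in Step 1, set
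$$W(\varphi)=KZ(\varphi)-2a\,\mathsf VT,\qquad Q(\varphi)=P(\varphi)+\mathcal L_{W(\varphi)}\varphi.$$
The operator $Q$ is quasilinear of second order. By (7), $Q=(Q_1,Q_2)$, where
$$\begin{aligned}Q_1&=-\kappa\,\mathrm{Rc}+\nu Rg+\lambda F+\tfrac K2\mathcal L_Zg,\\ Q_2&=b_1\operatorname{div}T+b_2\operatorname{div}T^t+a\operatorname{curl}\mathsf VT-\tfrac K2\operatorname{curl}Z+T(W,\cdot).\end{aligned}$$

The identification of 3-forms with pairs involves no derivatives of $\varphi$, so $\sigma Q=(\sigma Q_1,\sigma Q_2)$. In $Q_1$, derivatives of $\varphi$ enter only through derivatives of $g$. By (6), the symbol at $\varphi_0$ is therefore triangular:
$$\sigma Q(h,X)=(Ah,\ Bh+CX).\tag{10}$$
Here $A,B,C$ are linear maps depending continuously on $\xi$ in the unit sphere bundle of $M$. We will not need to know $B$.

### Step 1. The block $A$ is positive for large $K$

Since $\sigma Z=2h\xi$, the symbol of $\frac12\mathcal L_Zg$ is $\xi\otimes h\xi+h\xi\otimes\xi$. Hence
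$$\langle Ah,h\rangle=2K|h\xi|^2+q(h),\qquad q(h):=\big\langle\sigma(-\kappa\,\mathrm{Rc}+\nu Rg+\lambda F)(h),\,h\big\rangle.$$

Suppose $h\xi=0$, that is, $h\in S^2(\xi^\perp)$. Contracting (9) gives
$$\sigma\mathrm{Rc}=-h-(\operatorname{tr}h)\,\xi\otimes\xi,\qquad\sigma R=-2\operatorname{tr}h,\qquad\sigma F=4JhJ^t.$$
For the last formula, each of the four terms of (9) contributes $\xi_i\xi_kh_{jl}\varphi_{ijp}\varphi_{klq}=(JhJ^t)_{pq}$. Thus $q(h)=\langle Sh,h\rangle$, where
$$Sh=\kappa h-2\nu(\operatorname{tr}h)\Pi+4\lambda JhJ^t.\tag{11}$$

By (8), the map $h\mapsto JhJ^t$ is a self-adjoint involution of $S^2(\xi^\perp)$ that fixes $\Pi$. Also $\operatorname{tr}\Pi=6$. So $S$ is self-adjoint, with eigenvalue $\kappa+4\lambda-12\nu$ on $\Pi$ and eigenvalues $\kappa\pm4\lambda$ on the trace-free tensors. These are positive by (3). Hence $q(h)>0$ whenever $h\xi=0$ and $h\neq0$.

Apply Lemma 2 with $p=2|h\xi|^2$ on the compact bundle $\{|\xi|=|h|=1\}$ over $M$. We obtain $K>0$, fixed from now on, such that $\langle Ah,h\rangle>0$ for all $h\ne0$.

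### Step 2. The block $C$ is positive

Take the variation $\dot\varphi=(0,X)=X\lrcorner\,\psi$. By (6), the variations of $g$, $\nabla$ and $Z$ vanish. Differentiating (1) therefore gives $\dot T_{pq}=\nabla_pX_q$, up to terms with no derivatives of $X$. So $\sigma T=\xi\otimes X$, and
$$\sigma(\operatorname{div}T)=X,\qquad\sigma(\operatorname{div}T^t)=\langle\xi,X\rangle\xi,\qquad\sigma(\operatorname{curl}\mathsf VT)=J^2X=-\Pi X.$$
The term $T(W,\cdot)$ is of first order and does not contribute. Hence
$$CX=(b_1-a)\,\Pi X+(b_1+b_2)\langle\xi,X\rangle\xi.\tag{12}$$
By (3), $\langle CX,X\rangle>0$ for all $X\ne0$.

### Step 3. The gauge-fixed flow is strongly parabolic

Apply Lemma 2 on the compact bundle $\{|\xi|=1,\ |h|^2+|X|^2=1\}$, with
$$p=\langle Ah,h\rangle,\qquad q=\langle Bh+CX,X\rangle.$$
By Step 1, $p\ge0$, and $p=0$ only where $h=0$. There $q=\langle CX,X\rangle>0$ by Step 2. So for some $N>0$,
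$$N\langle Ah,h\rangle+\langle Bh+CX,X\rangle>0\qquad\text{for all }(h,X)\ne0.$$
By (10), this says that the system
$$\partial_t\hat\varphi=Q(\hat\varphi),\qquad\hat\varphi(0)=\varphi_0,\tag{13}$$
is strongly parabolic at $\varphi_0$ for the fibre metric $N|h|^2+|X|^2$ on $\Lambda^3T^*M$.

### Step 4. Existence

Suppose that G₂-structures $\varphi_t,\hat\varphi_t$ and diffeomorphisms $f_t$ satisfy
$$\varphi_t=f_t^*\hat\varphi_t,\qquad\partial_tf_t=-W(\hat\varphi_t)\circ f_t,\qquad f_0=\mathrm{id}.\tag{14}$$
Then $\partial_t\varphi_t=f_t^*(\partial_t\hat\varphi_t-\mathcal L_{W(\hat\varphi_t)}\hat\varphi_t)$. Since $P$ commutes with pullback by diffeomorphisms,
$$\partial_t\varphi_t-P(\varphi_t)=f_t^*\big(\partial_t\hat\varphi_t-Q(\hat\varphi_t)\big).\tag{15}$$

By Step 3 and the parabolic theorem, (13) has a smooth short-time solution $\hat\varphi_t$. Since $M$ is closed, the ordinary differential equation in (14) defines diffeomorphisms $f_t$ on the same time interval. By (15), $\varphi_t=f_t^*\hat\varphi_t$ solves (2) with initial value $\varphi_0$.

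### Step 5. Uniqueness

Let $\varphi_t$ be any smooth solution of (2) with initial value $\varphi_0$. We claim that, for a short time, there are diffeomorphisms $f_t$ with $f_0=\mathrm{id}$ and
$$\partial_tf_t=-W\big((f_t)_*\varphi_t\big)\circ f_t.\tag{16}$$
Since $\mathsf VT$ is natural under diffeomorphisms, the right-hand side equals
$$-K\,Z(f_*\varphi_t)\circ f+2a\,df(\mathsf VT_{\varphi_t}),\qquad f=f_t.$$

The second term is of first order in $f$. The first is quasilinear of second order. Indeed, in coordinates the metric $f_*g_t$ at $y=f(x)$ is the matrix $(df^{-1})^t\,g_t(x)\,df^{-1}$, where $df$ is the Jacobian at $x$. The field $Z$ is affine in the first $y$-derivatives of this matrix, and $\partial/\partial y^j=(df^{-1})^i_j\,\partial/\partial x^i$.

Write $f(x)=\exp^{g_0}_xY(x)$, which is a diffeomorphism when the vector field $Y$ is $C^1$-small. Applying $\big((d\exp_x^{g_0})_{Y(x)}\big)^{-1}$ to (16) turns it into a second-order quasilinear system for $Y$, with $Y(0)=0$.

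Linearise this system at $t=0$, $Y=0$, in a direction $v$. We have $Z(\varphi_0)=0$, and the variation of $f_*g_0$ is $-\mathcal L_vg_0$. So the linearisation is $K\operatorname{div}_{g_0}(\mathcal L_vg_0)$ plus terms of order at most one. Its symbol is
$$v\longmapsto K\big(v+\langle\xi,v\rangle\xi\big),$$
which is positive definite. The parabolic theorem proves the claim.

Put $\hat\varphi_t=(f_t)_*\varphi_t$. Then (14) holds, so by (15), $\hat\varphi_t$ solves (13). For a short time it therefore equals the solution of (13) used in Step 4. Then $f_t$ solves the same ordinary differential equation as in Step 4. Hence $\varphi_t=f_t^*\hat\varphi_t$ equals the solution constructed there, for a short time.

Finally, take two solutions on $[0,\tau)$ with the same initial value. Let $t_*$ be the supremum of the times $t$ such that they agree on $[0,t]$. If $t_*<\tau$, they agree at $t_*$ by continuity. The argument above, with their common value at $t_*$ in place of $\varphi_0$, shows that they agree beyond $t_*$. This is a contradiction, so $t_*=\tau$. ∎

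**Remark.** The proof is unchanged if one adds to $P$ any smooth first-order operator that commutes with diffeomorphisms, such as a term quadratic in $T$.

## 4. The range (3) is optimal for gauge fixing

**Proposition 3.** *Let $W'$ be any first-order differential operator from G₂-structures to vector fields. Suppose that $\partial_t\varphi=P(\varphi)+\mathcal L_{W'(\varphi)}\varphi$ is strongly parabolic at some $\varphi_0$, for some fibre metric. Then (3) holds.*

*Proof.* Fix $\xi$. By (7), the symbol of $Y\mapsto\mathcal L_Y\varphi_0$ has image
$$\mathcal G=\{(\xi\otimes v+v\otimes\xi,\ -Jv):v\in T_xM\}.$$
By diffeomorphism invariance, the linearisation of $P$ sends $\mathcal L_Y\varphi_0$ to $\mathcal L_Y(P(\varphi_0))$. This is only of first order in $Y$, so $\sigma P$ vanishes on $\mathcal G$. The symbol of any gauge term $\mathcal L_{W'(\varphi)}\varphi$ takes values in $\mathcal G$. Thus all gauge-fixed symbols preserve $\mathcal G$ and induce the same map on $\Lambda^3/\mathcal G$. We compute this map using $Q$, with any $K>0$; formulas (10)–(12) do not depend on (3).

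The subspace $\{(h,X):h\xi=0\}$ is a complement of $\mathcal G$. Projection onto it along $\mathcal G$ replaces the first component $h$ by $\Pi h\Pi$, and fixes each $(0,X)$. So the induced map is block triangular, with diagonal blocks $S$ and $C$. Its eigenvalues are
$$\kappa+4\lambda-12\nu,\qquad\kappa+4\lambda,\qquad\kappa-4\lambda,\qquad b_1-a,\qquad b_1+b_2,$$
with multiplicities $1,8,12,6,1$. Here $8$ and $12$ are the dimensions of the trace-free $J$-invariant and the $J$-anti-invariant symmetric forms on $\xi^\perp\cong\mathbb C^3$.

These five numbers are therefore eigenvalues of every gauge-fixed symbol. Strong parabolicity forces them all to be positive, which is (3). ∎

Proposition 3 concerns parabolicity only. It does not assert that solutions fail to exist outside (3).

As a check, take $\kappa=1$ and $\lambda=a=0$. The metric then follows the Ricci–Bourguignon flow, and our condition $\nu<\frac1{12}$ is the condition $\nu<\frac1{2(n-1)}$ of [CCDMM] with $n=7$.
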